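\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\endpf{\hfill$\|$\bigskip}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\begin{document}
\title{Transversal simplicity outside small handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two transversal knots can have the same topological type and the same Bennequin number without being transversally isotopic. We prove that, in every knot type, these two invariants are complete for a weaker contact-geometric equivalence. They agree if and only if the knots are related by a diffeomorphism of $S^3$ that preserves the contact structure outside finitely many disjoint, arbitrarily small handlebodies in the knot exterior. They also agree if and only if the knots are related by a diffeomorphism that preserves the contact structure near a whole Seifert surface. With balls in place of handlebodies the statement would be transversal simplicity, which is false.

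The result follows from a theorem about arbitrary contact 3-manifolds, tight or not: two contact structures are homotopic as plane fields over the 2-skeleton if and only if they are isotopic outside arbitrarily small disjoint handlebodies. As an application, we reduce the effectiveness problem for Plamenevskaya's invariant to a question about strongly quasipositive links.
\end{abstract}

\section{Introduction.}

Let $\xi$ be the standard contact structure on
$$S^3=\{(\rho_1e^{i\theta_1},\rho_2e^{i\theta_2}) : \rho_1^2+\rho_2^2=1\},$$
the kernel of $\alpha=\rho_1^2d\theta_1+\rho_2^2d\theta_2$. A {\em transversal knot} $T$ is an oriented knot along which $\alpha>0$. Choose a Seifert surface for $T$ and a nowhere zero section of $\xi$ over it, and push $T$ off itself along that section. The linking number of $T$ with the push-off is the {\em Bennequin number} $\beta(T)$. Two transversal knots are transversally isotopic exactly when some diffeomorphism of $S^3$ preserves $\xi$ and takes one knot to the other. Here and below, contact structures are positive and co-oriented, and diffeomorphisms preserve orientation.

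A knot type is {\em transversally simple} if its transversal representatives are classified by $\beta$. The unknot \cite{El3} and the positive torus knots \cite{Et} are simple. Birman and Wrinkle \cite{BW} found a sufficient condition in terms of closed braids, and predicted that some knot types are not simple. Birman and Menasco \cite{BM} and Etnyre and Honda \cite{EH} proved that such knot types exist. Many more are now known, and Dynnikov and Prasolov \cite{DP} have an algorithm that compares any two given transversal knots.

So the topological type and $\beta$ do not in general produce a contactomorphism. We ask how much of a contactomorphism they do produce, for an arbitrary knot type. There are two classical answers, and both begin by changing the objects being compared. The knots become isotopic after enough negative stabilizations \cite{FT}. They also become equivalent if $\xi$ is made overtwisted in their complements \cite{El1}. Our answer changes neither the knots nor the contact structure.

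Theorem \ref{thm:knots} says that $T_0$ and $T_1$ have the same topological type and Bennequin number if and only if some diffeomorphism takes $T_0$ to $T_1$ and preserves $\xi$ {\em outside a union of disjoint handlebodies of arbitrarily small diameter}. In particular, the diffeomorphism can be made to preserve $\xi$ near an entire Seifert surface. Each handlebody lies in a Darboux ball, but neighboring handlebodies are linked, like the rings of chain mail. If they can be enclosed in disjoint balls, then $T_0$ and $T_1$ are transversally isotopic (Corollary \ref{cor:balls}). Every failure of transversal simplicity is therefore carried by this linking.

The underlying result is Theorem \ref{thm:main}. It says that two contact structures on a compact 3-manifold agree outside arbitrarily small disjoint handlebodies, after an isotopy, if and only if they are homotopic as plane fields over the 2-skeleton. This is a flexibility theorem that does not assume an overtwisted disk.

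Section \ref{sec:main} contains the proofs of Theorems \ref{thm:main} and \ref{thm:knots}. In Section \ref{sec:apps} we show that handlebodies cannot be replaced by balls. We also prove there that $T_0$ and $T_1$ have smoothly equivalent cobordisms to strongly quasipositive links (Theorem \ref{thm:cob}), and apply this to Khovanov homology.

\subsection{Remarks on techniques.}

We use the convex surface theory of Giroux \cite{Gi} and Honda \cite{Ho1}. Two contact structures can always be made to agree near the 1-skeleton of a triangulation. A tight structure on a 3-simplex is determined by its germ along the boundary \cite{El2}. What distinguishes the two structures is thus the dividing curves on the faces. This point of view is central to Honda's gluing theorem \cite{Ho2} and to the finiteness theorems of Colin, Giroux and Honda \cite{CGH}.

The dividing curves on a face are changed by attaching bypasses. Mathews \cite{Ma} has studied the resulting combinatorics in depth, and our Lemma \ref{lem:chords} is an elementary statement of the same kind. The difficulty is that a bypass which one would like to attach usually does not exist.

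The new ingredient is Lemma \ref{lem:handle}. It shows that the dividing sets before and after a bypass move become {\em equal} once an unknotted handle is added to the surface, whether or not the bypass exists. A bypass is known to be a pair of contact handles \cite{Oz,HH}, and the level between them contains a punctured torus with three dividing arcs. We use the same abstract punctured torus, but embed it differently, so that none of its three arcs has the slope of a compressing disk. This embedding can be found in the invariant neighborhood of either dividing set. We find it by means of the bypass rotation of Honda, Kazez and Mati\'c \cite{HKM}.

\section{Divided surfaces and small handlebodies.}\label{sec:main}

We start with the facts that we quote. A surface is {\em convex} if it is transverse to a contact vector field. Its {\em dividing set} is the set of points where that field lies in the contact plane, and it separates positive regions from negative ones. A convex surface with Legendrian boundary is always given the standard collar of \cite{Ho1}, and later isotopies are fixed near the boundary.

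A {\em chord diagram} is a nonempty family $\Gamma$ of disjoint properly embedded arcs in a disk, with the complementary regions signed alternately. Let $e(\Gamma)$ be the number of positive regions minus the number of negative ones.

\begin{itemize}
\item[(A)] (\cite{Gi,Ho1}.) A surface with Legendrian boundary of negative twisting can be perturbed to be convex. For a disk in a tight manifold, the dividing set is a chord diagram $\Gamma$, and the rotation number of the boundary is $e(\Gamma)$.

\item[(B)] (Flexibility, \cite{Gi,Ho1}.) Suppose that two contact structures agree near $\partial F$, and that $F$ is convex for both, with the same dividing set and signs. Then they agree near $F$ after an isotopy that is supported near $F$ and fixed near $\partial F$. Also, a simple closed curve that crosses the dividing set can be made Legendrian by an isotopy through convex surfaces.

\item[(C)] (Bypasses, \cite{Ho1}.) An {\em attaching arc} meets the dividing set transversally, at its two endpoints and one interior point. Whether a bypass exists along it from a given side is unaffected by isotopy through attaching arcs, and by isotopy through convex surfaces. Pushing the surface across a bypass changes the dividing set only near the arc. Draw the arc horizontally, meeting a left, a middle and a right vertical strand. For one of the two orientations of the picture, the change is:
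$$
\begin{array}{l}
\mbox{join the lower left end to the lower middle end,}\\
\mbox{the upper middle end to the upper right end,}\\
\mbox{and the upper left end to the lower right end.}
\end{array}\leqno(*)
$$
The same orientation of the surface serves for all bypasses from that side. Note that $(*)$ is invariant under a half turn of the picture.

\item[(D)] (Trivial bypasses, \cite{Ho2}.) Suppose that the left and middle strands are joined by a cap just above the attaching arc, or that the middle and right strands are joined by a cup just below it. Then $(*)$ does not change the isotopy class of the dividing set, and the bypass exists.

\item[(E)] (\cite{El2}.) Two tight contact structures on a ball that agree near its convex boundary are isotopic relative to the boundary.
\end{itemize}

Facts (C) and (D) give {\em bypass rotation} \cite{HKM}. Let $a$ and $a'$ be disjoint attaching arcs. If a bypass exists along $a$, and attaching it puts $a'$ in the situation of (D), then the original surface has a bypass along $a'$ from the same side.

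\bigskip

Now let $X$ be a compact oriented 3-manifold with a Riemannian metric, and let $\xi_0,\xi_1$ be contact structures that agree near $\partial X$. The boundary may be empty. The obstruction to a homotopy between the two plane fields over the 2-skeleton, relative to $\partial X$, is a class
$$d(\xi_0,\xi_1)\in H^2(X,\partial X;\Z).$$

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $d(\xi_0,\xi_1)=0$.
\item[{\rm(2)}] For every $\epsilon>0$ there is an isotopy $\varphi_t$ of $X$, starting at the identity, fixed near $\partial X$ and moving each point less than $\epsilon$, such that $\varphi_1^*\xi_1=\xi_0$ outside finitely many disjoint handlebodies in the interior of $X$, each of diameter less than $\epsilon$.
\end{enumerate}
\end{theorem}

Three lemmas precede the proof. Let $E$ be a round disk with six equally spaced points on its boundary. Join a pair of antipodal points by a {\em middle chord}, and join the other four points by two chords parallel to it. The three choices of antipodal pair give three diagrams $\Delta_0,\Delta_1,\Delta_2$, which we call {\em hexagons}.

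\begin{lemma}\label{lem:chords}
Let $\Gamma_0,\Gamma_1$ be chord diagrams in a disk $D$ that agree, with their signs, near $\partial D$. Suppose that $e(\Gamma_0)=e(\Gamma_1)$. Then, after isotopies fixed near $\partial D$, they coincide outside finitely many disjoint disks in the interior of $D$, and in each of these disks they are two distinct hexagons.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:chords}:} We use induction on the number $n$ of chords. The case $n=1$ is clear, so let $n\ge2$.

The regions of a diagram are the vertices of a tree with $n$ edges. The leaves of the tree are the outermost regions. If all leaves are positive, then every negative vertex has valence at least two. There are then at most $n/2$ negative vertices among the $n+1$ vertices, so $e>0$. In the same way, $e<0$ if all leaves are negative. Hence $\Gamma_0$ and $\Gamma_1$ have outermost regions of the same sign. Number the endpoints cyclically. The chords that cut off these regions have endpoints $(i,i+1)$ and $(i+2m,i+2m+1)$ respectively, for some $m\geq 0$.

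Let $C_j$ be a diagram in an annulus that consists of a cup joining the outer points $j,j+1$ and of $2n-2$ arcs crossing the annulus. Surround $C_j$ by a second annulus, which contains $2n$ radial arcs. A small disk across the radial arcs $j+1,j+2,j+3$ contains a hexagon. Replace it by the hexagon that joins
\begin{itemize}
\item the inner ends of the arcs $j+1$ and $j+2$,
\item the outer ends of the arcs $j+2$ and $j+3$,
\item the inner end of the arc $j+3$ to the outer end of the arc $j+1$.
\end{itemize}
The union of the two annuli is now a diagram of the form $C_{j+2}$.

Write $\Gamma_0$ as a diagram $\Gamma_0'$ in a smaller disk, surrounded by $C_i$, and then by $m$ annuli of radial arcs. Make the replacement above in each of these $m$ annuli, with $j=i,i+2,\dots,i+2m-2$. The part outside the smaller disk then has the form $C_{i+2m}$. So $\Gamma_1$ is isotopic to this new outer part together with some diagram $\Gamma_1'$ in the smaller disk.

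The diagrams $\Gamma_0'$ and $\Gamma_1'$ have $n-1$ chords and the same signs on the boundary. They have the same $e$, because the two deleted regions had the same sign. The inductive hypothesis applies to them. \endpf

\noindent\underline{Definition:} Let $F$ be a compact surface with Legendrian boundary, and let $\Gamma\subset F$ be a properly embedded 1-manifold. Fix an open neighborhood $W$ of the interior of $F$, disjoint from $\partial F$, on which the contact structure is tight. The {\em divided surface} $(F,\Gamma)$ is {\em realized} if an isotopy with compact support in $W$ takes $F$ to a convex surface and $\Gamma$ to its dividing set.

\bigskip

\noindent\underline{Definition:} Let $Q=E\times[-1,1]$, and identify $E$ with $E\times0$. A {\em divided handle} is a pair $(P,G)$ of the following kind. The surface $P\subset Q$ is a properly embedded once-punctured torus that agrees with $E$ near $\partial E$ and splits $Q$ into two solid tori. The set $G\subset P$ consists of three disjoint arcs that end at the six marked points.

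The handle {\em replaces} $\Delta_k$ if the following holds. Suppose that $(F,\Gamma)$ is realized, and that $Q$ is embedded in $W$, preserving orientation, with $(F,\Gamma)\cap Q=(E,\Delta_k)$. Then the divided surface obtained by substituting $(P,G)$ for $(E,\Delta_k)$ is also realized.

\begin{lemma}\label{lem:handle}
For any two distinct hexagons, there is a single divided handle that replaces both.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:handle}:} We construct two handles that replace $\Delta_0$. We then show that they differ by a symmetry of $Q$ which does not preserve $\Delta_0$.

\medskip
\noindent{\em Step 1: Two bypasses in $S^3$.} On the Heegaard tori $\rho_1=\mbox{constant}$, the characteristic foliation has slope $d\theta_2/d\theta_1=-\rho_1^2/\rho_2^2$. The slopes $0$ and $\infty$ bound disks in the two solid tori. Perturb the tori of slopes $-2$ and $-1$ to disjoint convex tori $S_{-2}$ and $S_{-1}$, where $S_s$ has two dividing curves of slope $s$. We treat the two cases
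$$(s,r)=(-2,0)\qquad\mbox{and}\qquad(s,r)=(-1,-3)$$
together. Give both tori Legendrian rulings of slope $r$, and join a ruling curve of one to a ruling curve of the other by a convex annulus. The ruling curve on $S_s$ meets the dividing set four times, and the other ruling curve meets it twice. By the Imbalance Principle \cite{Ho1}, there is a bypass for $S_s$ along a segment $a$ of its ruling curve.

Identify $S_s$ with $\R^2/\Z^2$ so that the dividing curves are
$$\gamma=\{x=0\},\qquad \gamma'=\{x=1/2\},$$
and $a$ is the straight segment from $(0,3/4)$ to $(1,1/4)$. The map $(x,y)\mapsto(x,\frac32-x-y)$ preserves these data and reverses orientation. So we may assume that the bypass acts by the rule $(*)$.

Attaching this bypass would produce dividing curves in the class $(1,-1)$. Indeed, one of the new curves follows $a$ from $(0,3/4)$ to $(1,1/4)$, and then descends along $\gamma$ to $(1,-1/4)$.

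We translate the classes in $\R^2/\Z^2$ back into slopes in $S^3$. The classes $(0,1)$ and $(2,-1)$ have slopes $s$ and $r$. Up to sign, the classes that meet each of them once are $(1,0)$ and $(1,-1)$. The slopes that meet each of $s$ and $r$ once are $\infty$ and $s'$, where $\{s,s'\}=\{-2,-1\}$. Since $S^3$ is tight, no convex Heegaard torus has dividing slope $\infty$. So $(1,-1)$ has slope $s'$, and $(1,0)$ has slope $\infty$.

Next, the classes that meet each of $(0,1)$ and $(1,-1)$ once are $(1,0)$ and $(1,-2)$. The slopes that meet each of $-2$ and $-1$ once are $\infty$ and $-3/2$. Therefore
$$(0,1),\ (1,-1),\ (1,-2)\quad\mbox{have slopes}\quad s,\ s',\ -3/2.\leqno(**)$$

\medskip
\noindent{\em Step 2: Connected sum.} Let $b\subset E$ be a small disk centered on the middle chord of $\Delta_0$. Let $b'\subset S_s$ be a small disk centered at the point $(0,0)$ of $\gamma$. Thicken them to balls $B\subset Q$ and $B'\subset S^3$, with $B'$ disjoint from the bypass. Fix a diffeomorphism
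$$g:S^3\setminus\mbox{int}\,B'\longrightarrow B$$
that takes $\partial b'$ to $\partial b$, and the two points of $\gamma\cap\partial b'$ to the two points where the middle chord meets $\partial b$. Put
$$P_s=(E\setminus b)\cup g(S_s\setminus \mbox{int}\,b').$$
This punctured torus splits $Q$ into two solid tori. Let $G'_s\subset P_s$ be the union of what remains of $\Delta_0$ and the image of what remains of $\gamma\cup\gamma'$.

Suppose now that $(F,\Gamma)$ is realized and meets $Q$ in $(E,\Delta_0)$. We claim that substituting $(P_s,G'_s)$ gives a realized surface, which has a bypass along $a$.

We may take $F$ convex. By (B) we may take $\partial b$ and $\partial b'$ Legendrian, and $\partial B$ and $\partial B'$ convex. Each of the two spheres has one dividing curve. It meets the Legendrian circle in two points, which alternate with the two points of the dividing set of $F$ or $S_s$. So $g$ can be adjusted to match the dividing curves of the spheres. The signs match too, once we reverse the co-orientation on $S^3$ if necessary. This reversal has no effect on the existence of bypasses.

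Both $B$ and $S^3\setminus\mbox{int}\,B'$ are tight balls. By (B) and (E), we may therefore assume that $g$ is a contactomorphism. Then $F\setminus b$ and $g(S_s\setminus \mbox{int}\,b')$ are convex surfaces that glue along standard collars of their common Legendrian boundary. The union is convex, with the stated dividing set. The map $g$ carries the bypass of Step 1 into $B$, and this proves the claim.

\medskip
\noindent{\em Step 3: Rotating the bypass.} Draw $P_s$ as $\R^2/\Z^2$ with a hole at the lattice point. The set $G'_s$ has four components. One is the closed curve $\gamma'$. Another is the arc along $x=0$, which we still call $\gamma$, and whose ends are the ends of the middle chord of $\Delta_0$. The other two are the outer chords of $\Delta_0$. They appear as small boundary-parallel arcs beside the hole. We draw one of them, $\lambda$, just to the right of $(0,1)$, and the other, $\mu$, just to the left of $(1,0)$.

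Let $a_1$ start on $\gamma$ just below $a$, run parallel to $a$ until it has crossed $\gamma'$, and then descend to $\mu$. It is disjoint from $a$. Attaching the bypass along $a$ joins the lower left and lower middle ends, and so creates a cap just above the left half of $a_1$. By bypass rotation, there is a bypass along $a_1$.

Let $a_2$ start on $\mu$ just above $a_1$, run to the left parallel to $a_1$ until it has crossed $\gamma'$, and then ascend to $\lambda$. It is disjoint from $a_1$. Attaching the bypass along $a_1$ creates a cup just below the right half of $a_2$. So there is a bypass along $a_2$.

We attach only this last bypass. The arc $a_2$ runs along the diagonal from $(0,1)$ to $(1,0)$. Its left, middle and right strands are $\lambda$, $\gamma'$ and $\mu$. By $(*)$, the new dividing set $G_s$ consists of three arcs:
\begin{itemize}
\item The arc $\gamma$, in the class $(0,1)$.
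\item An arc that comes from the upper end of $\lambda$, follows the diagonal, and goes to the lower end of $\mu$. Its class is $(1,-1)$.
\item An arc that comes from the lower end of $\lambda$, follows half of the diagonal, travels once downward around $\gamma'$, follows the other half of the diagonal, and goes to the upper end of $\mu$. Its class is $(1,-2)$.
\end{itemize}
A bypass attachment is an isotopy of the surface. So the divided handle $(P_s,G_s)$ replaces $\Delta_0$. By $(**)$, its three arcs have slopes $-2$, $-1$ and $-3/2$, {\em for both values of $s$}. The arc that has the same ends as the middle chord of $\Delta_0$ is the one of slope $s$.

\medskip
\noindent{\em Step 4: Symmetry.} Each pair $(Q,P_s)$ is obtained from $S^3$ and its Heegaard torus by deleting a small ball centered on the torus. So there is an orientation preserving diffeomorphism $h$ of $Q$ that takes $P_{-1}$ to $P_{-2}$ and preserves slopes. Three disjoint essential arcs of distinct slopes in a punctured torus are determined by their slopes, up to an isotopy that may move the boundary. So we may assume that $h(G_{-1})=G_{-2}$.

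On the sphere $\partial Q$, the map $h$ preserves the circle $\partial E$ and the set of six marked points. It is isotopic, through such maps, to one of the twelve rotations $\tau$ of the cylinder $Q$ that preserve the marked points. Carry out this isotopy in a collar of $\partial Q$, where the handles are products. Then $h=\tau$ near $\partial Q$. By Cerf's theorem \cite{Ce}, $h\tau^{-1}$ is isotopic to the identity relative to $\partial Q$.

Thus $\tau(P_{-1},G_{-1})$ is isotopic to $(P_{-2},G_{-2})$ relative to $\partial Q$. The first of these handles replaces $\tau(\Delta_0)$, and hence so does the second. The middle chord of $\tau(\Delta_0)$ has the same ends as the arc of slope $-1$ in $G_{-2}$. The middle chord of $\Delta_0$ has the same ends as the arc of slope $-2$. So $(P_{-2},G_{-2})$ replaces the two {\em distinct} hexagons $\Delta_0$ and $\tau(\Delta_0)$. Rotations of $E$ act transitively on unordered pairs of hexagons, and the lemma follows. \endpf

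\begin{lemma}\label{lem:disk}
Let $\xi_0,\xi_1$ be tight near a disk $D$ and equal near $\partial D$. Suppose that $\partial D$ is Legendrian, with negative twisting and with the same rotation number in both structures. Let $W$ be a thin open neighborhood of the interior of $D$, disjoint from $\partial D$. Then each $\xi_i$ can be changed by an isotopy with compact support in $W$ so that the two structures agree near a surface $D'$, obtained from $D$ by adding unknotted handles in disjoint balls in $W$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:disk}:} Put the collar of $D$ in standard form, by the same isotopy for both structures. By (A), each $\xi_i$ realizes $(D,\Gamma_i)$ for some chord diagram $\Gamma_i$. The two diagrams agree near $\partial D$ and have the same $e$. By Lemma \ref{lem:chords}, we may assume that they differ only by hexagons in disjoint disks $E_1,\dots,E_k$.

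Thicken these disks to disjoint copies of $Q$ in $W$. In each copy, substitute a divided handle that replaces both of the hexagons found there, as given by Lemma \ref{lem:handle}. The resulting divided surface $(D',\Gamma')$ is the same whether we begin with $\Gamma_0$ or with $\Gamma_1$. Making the substitutions one at a time, we see that both $\xi_0$ and $\xi_1$ realize it.

Pull back each structure by its realizing isotopy. Then $D'$ is convex for both, with dividing set $\Gamma'$. The signs agree near the boundary, and therefore everywhere. Now apply (B). \endpf

\noindent{\bf Proof of Theorem \ref{thm:main}:} Assume (2). The class $d$ is unchanged by the isotopy, so it is Poincar\'e dual to a 1-cycle in the union of the handlebodies. When $\epsilon$ is small, each handlebody is null-homotopic in $X$. Hence $d=0$.

Assume (1). By the theorems of Darboux and Bennequin \cite{Be}, both structures are tight near every set of sufficiently small diameter. Take a smooth triangulation of $X$ of mesh $\delta$. We will change {\em both} structures, by a fixed number of rounds of isotopies. Each round is supported in disjoint sets of diameter at most $2\delta$, away from $\partial X$. So no point moves by more than a fixed multiple of $\delta$. If $\delta$ is small, the structures remain tight near each simplex throughout.

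\medskip
\noindent{\em Vertices and edges.} By Darboux's theorem, we may assume that $\xi_0=\xi_1$ near the vertices. Consider an edge $u$ that is not contained in $\partial X$. Take a closed subarc $u^\circ$ of its interior, so long that the structures agree near the closure of $u\setminus u^\circ$. A common isotopy makes $u$ Legendrian near the ends of $u^\circ$.

For each $i$, approximate $u^\circ$, relative to its ends, by a $\xi_i$-Legendrian arc. Pull back $\xi_i$ by an isotopy that takes $u^\circ$ to this arc. If we stabilize one of the two arcs a suitable number of times, the two contact framings of $u^\circ$ become homotopic relative to the ends. By the Legendrian neighborhood theorem, a further isotopy makes $\xi_0=\xi_1$ near $u^\circ$. The structures now agree near the union of $\partial X$ and the 1-skeleton.

\medskip
\noindent{\em Euler numbers.} Choose a nowhere zero section $v$ of the common plane field along the 1-skeleton, tangent to each $u^\circ$. For an oriented 2-simplex $\sigma$, let $c(\sigma)$ be the Euler number of $\xi_1|_\sigma$ relative to $v$, minus that of $\xi_0|_\sigma$. This difference does not depend on $v$, and it is zero when $\sigma\subset\partial X$.

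Trivialize $TX$. The Gauss maps of the two structures agree on $\partial\sigma$, and together they define a map of a 2-sphere to $S^2$. The degrees of these maps form a cocycle that represents $d(\xi_0,\xi_1)$. Since $TS^2$ has Euler number 2, the cochain $c$ is twice this cocycle, up to sign. By (1), $c$ is twice the coboundary of an integral 1-cochain that vanishes on $\partial X$.

Now stabilize one arc $u^\circ$ positively for $\xi_0$ and negatively for $\xi_1$, and repeat the construction above with these two arcs. The framings still correspond, so the structures can again be made to agree near $u^\circ$. Compared with the old section $v$, the new common tangent field makes one extra turn in $\xi_0$, and one turn of the opposite sign in $\xi_1$. So $c$ changes by twice the coboundary of the cochain dual to $u$, with a definite sign. Interchanging the two stabilizations gives the other sign. After suitably many such changes along each edge, we have $c=0$.

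\medskip
\noindent{\em Faces.} Let $\sigma$ be a 2-simplex that is not contained in $\partial X$. Take a disk $D$ in its interior, so large that the structures agree near the closure of $\sigma\setminus D$. A common isotopy, supported near $\partial D$, makes $\partial D$ Legendrian with negative twisting. Its two rotation numbers are equal, because $c(\sigma)=0$.

Apply Lemma \ref{lem:disk} to each such disk. Choose the neighborhoods $W$ to be disjoint from one another and from the rest of the 2-skeleton. Let $Y$ be the 2-skeleton with each $D$ replaced by $D'$. The two structures now agree near $Y$, which contains $\partial X$.

\medskip
\noindent{\em The complement.} Each added handle splits its copy of $Q$ into two solid tori. So the region that corresponds to a 3-simplex in the complement of $Y$ is a boundary connected sum of a ball and some solid tori, one for each handle on its faces. It is therefore a handlebody. Shrink these handlebodies slightly. They become disjoint, and the structures agree outside them.

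We have found isotopies $\chi_t$ and $\chi'_t$ such that $\chi_1^*\xi_0=(\chi'_1)^*\xi_1$ outside these handlebodies. Put $\varphi_t=\chi'_t\chi_t^{-1}$, and replace the handlebodies by their images under $\chi_1$. When $\delta$ is small enough, this gives (2). \endpf

We can now return to knots.

\begin{theorem}\label{thm:knots}
Let $T_0,T_1$ be transversal knots in $(S^3,\xi)$. The following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $T_0$ and $T_1$ have the same topological type and the same Bennequin number.
\item[{\rm(2)}] There is a tubular neighborhood $N$ of $T_0$ with the following property. For every $\epsilon>0$, some diffeomorphism of $S^3$ takes $T_0$ to $T_1$ and preserves $\xi$ outside finitely many disjoint handlebodies in $S^3\setminus N$, each of diameter less than $\epsilon$.
\item[{\rm(3)}] Some diffeomorphism of $S^3$ takes $T_0$ to $T_1$ and preserves $\xi$ on a neighborhood of a Seifert surface for $T_0$.
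\end{enumerate}
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thm:knots}:} Assume (1). By the neighborhood theorem for transversal knots, there is a diffeomorphism $\phi$ that takes $T_0$ to $T_1$ and preserves $\xi$ near a closed tubular neighborhood $N$ of $T_0$. On $X=S^3\setminus\mbox{int}\,N$, put $\xi_0=\xi$ and $\xi_1=\phi^*\xi$.

The group $H^2(X,\partial X;\Z)$ is infinite cyclic, and a class in it is determined by its value on a Seifert surface. The value of $2d(\xi_0,\xi_1)$ is, up to sign, the difference of the Euler numbers of the two structures relative to a common section on the boundary of that surface. This difference is $\pm(\beta(T_1)-\beta(T_0))=0$. So Theorem \ref{thm:main} applies, and $\phi\varphi_1$ satisfies (2).

Assume (2). For small $\epsilon$, the inclusion of the union $H$ of the handlebodies into $X$ is null-homotopic. Take a smooth map $X\to S^1$ that generates $H^1(X;\Z)$ and restricts on $\partial X$ to a fibration by longitudes. After a homotopy relative to $\partial X$, it is constant on $H$. The preimage of a different regular value is disjoint from $H$. Its component with nonempty boundary extends across $N$ to a Seifert surface. This gives (3).

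Finally, $\beta$ is computed from the germ of $\xi$ along a Seifert surface. So (3) implies (1). \endpf

\begin{remark}{\rm
The same proof applies to Legendrian knots with the same topological type, Thurston--Bennequin number and rotation number. The first two invariants provide $\phi$, and the third gives $d=0$. For transversal links, the equivalence of (1) and (2) holds when the Bennequin numbers are compared component by component. In that case, a class in $H^2(X,\partial X;\Z)$ is determined by its values on the punctured Seifert surfaces of the components.}
\end{remark}

\section{Examples, applications and possible generalizations.}\label{sec:apps}

\subsection{Handlebodies cannot be replaced by balls.}

\begin{corollary}\label{cor:balls}
A knot type is transversally simple if and only if, for any two of its representatives $T_0,T_1$ with the same Bennequin number, the handlebodies in Theorem \ref{thm:knots} can be chosen to lie in the interior of a union of disjoint balls that miss $T_0$.
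\end{corollary}

\noindent{\bf Proof:} If the knots are transversally isotopic, no handlebodies are needed. Conversely, suppose that the balls exist, and let $\varphi$ be the diffeomorphism. The tight structures $\xi$ and $\varphi^*\xi$ agree near the boundary spheres, which we may take to be convex. By (E), we can change $\varphi$ inside the balls so that it preserves $\xi$ everywhere. Such a diffeomorphism is contact isotopic to the identity \cite{El2}. \endpf

For the pairs in \cite{BM} and \cite{EH}, it follows that the handlebodies can be made as small as we like, but can never be separated by spheres. The same thing happens on closed manifolds. On the 3-torus, the tight structures
$$\ker(\cos nz\,dx-\sin nz\,dy),\qquad n=1,2,\dots,$$
are pairwise non-contactomorphic \cite{Ka}. They are all homotopic to $\ker dz$. By Theorem \ref{thm:main}, Giroux torsion on the 3-torus can be added or removed by changing the contact structure only in disjoint, arbitrarily small handlebodies.

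\subsection{Reduction to strongly quasipositive links.}

By a {\em ribbon} we mean a compact oriented surface whose characteristic foliation points outward along the boundary, has only positive singular points, and is gradient-like for a Morse function. Such a surface retracts along its leaves to a neighborhood of a Legendrian graph. It is a quasipositive surface, and its boundary is a strongly quasipositive transversal link \cite{BI,Ha2}.

An oriented cobordism in $S^3\times[0,1]$ is {\em ascending with positive critical points} \cite{Ha1} if it satisfies three conditions. Its height function is Morse. Its level curves, oriented as boundaries of sublevel sets, are positively transversal away from the critical points. At each critical point, its oriented tangent plane is $\xi$.

\begin{theorem}\label{thm:cob}
Let $T_0,T_1$ have the same topological type and the same Bennequin number. Then there are ribbons $R_0,R_1$, ascending cobordisms $C_i$ with positive critical points from $T_i$ up to $\partial R_i$, and a diffeomorphism $\varphi$ of $S^3$, such that
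$$\varphi(T_0)=T_1,\qquad \varphi(R_0)=R_1,\qquad(\varphi\times\mbox{\rm id})(C_0)=C_1.$$
\end{theorem}

\noindent{\bf Proof:} Take $\varphi$ and a Seifert surface $\Sigma$ as in Theorem \ref{thm:knots}(3). Perturb $\Sigma$, within the region where $\varphi$ preserves $\xi$, so that its characteristic foliation is Morse--Smale and has no closed leaves. A closed leaf is removed in the usual way, by creating a pair of singular points on it \cite{Gi}. The leaves exit along $T_0$. The sources are positive and the sinks are negative.

No leaf joins two saddles. So there is a Morse function $f:\Sigma\to[0,2]$ that decreases along the leaves, whose critical points are the singular points, and which has $f^{-1}(0)=T_0$. We may give it the value $1/3$ at the sinks, $2/3$ at the negative saddles, $4/3$ at the positive saddles, and $2$ at the sources.

Then $R_0=f^{-1}[1,2]$ is a ribbon. Let $C_0$ be the graph of $f$ over $f^{-1}[0,1]$, with the orientation opposite to that of $\Sigma$. Its level curves are oriented as boundaries of the sets $\{f\geq t\}\subset\Sigma$, which the leaves exit, so they are positively transversal. Its critical points are the negative singular points of $\Sigma$, so they are positive for $C_0$.

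All of these properties depend only on the germ of $\xi$ along $\Sigma$. They therefore hold for $R_1=\varphi(R_0)$ and $C_1=(\varphi\times\mbox{id})(C_0)$ as well. \endpf

Plamenevskaya \cite{Pl} associates to a closed braid a class in its Khovanov homology $Kh$. Call a class in $Kh(T)$ a {\em Plamenevskaya class} if it is obtained from such a class by a transversal isotopy from the braid to $T$. It is a long-standing question whether these classes ever distinguish two knots with the same topological type and Bennequin number. They are unchanged by negative flypes \cite{LNS}.

\begin{corollary}\label{cor:psi}
Suppose that, whenever a diffeomorphism of $S^3$ takes a ribbon $R_0$ to a ribbon $R_1$, it takes each Plamenevskaya class of $\partial R_0$ to each Plamenevskaya class of $\partial R_1$, up to sign. Then any two transversal knots with the same topological type and Bennequin number are related by a diffeomorphism that takes a Plamenevskaya class of one to a Plamenevskaya class of the other, up to sign.
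\end{corollary}

\noindent{\bf Proof:} Use Theorem \ref{thm:cob}. By \cite[Theorem 1.3]{HS}, the map $Kh(\partial R_i)\to Kh(T_i)$ induced by an ascending cobordism with positive critical points takes a Plamenevskaya class to a Plamenevskaya class, up to sign. Since $\varphi\times\mbox{id}$ takes $C_0$ to $C_1$, the functoriality of $Kh$ \cite{Ja,MWW} shows that $\varphi$ intertwines the two maps, up to sign. \endpf

We have not proved the hypothesis of Corollary \ref{cor:psi}, so the effectiveness question itself is not settled here.

\subsection{Shrinking the exceptional set further.}

Our proof gives no bound on the genus of the handlebodies, or on the genus of the Seifert surface in Theorem \ref{thm:knots}(3). The smallest possible genus of that surface is an invariant of the pair $T_0,T_1$, and it would be interesting to compare it with the number of stabilizations needed to make the two knots isotopic.

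It is tempting to apply Theorem \ref{thm:main} again inside each handlebody, and to continue indefinitely. Our argument does not allow this, because the class $d$ need not vanish relative to the boundary of a handlebody. So we leave the following open.

\bigskip
\noindent{\bf Question:} {\em If $d(\xi_0,\xi_1)=0$, is there a homeomorphism of $X$ that is a contactomorphism from $\xi_0$ to $\xi_1$ outside a (possibly wild) Cantor set?}

\end{document}
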